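# Width Scaling Laws for Gradient Descent on Deep Linear Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how wide a depth-$L$ linear network with Gaussian (Xavier) initialization must be for gradient descent to find a global minimum in polynomial time. Du and Hu proved that a width of order $Lrd\kappa^3$ suffices, up to logarithms, where $r$ and $\kappa$ are the rank and condition number of the data and $d$ is the output dimension. They asked whether this is tight. We show that it is not, and we identify the correct order when $r$ and $d$ are comparable. There are two main results: 1) a width of order $L(r+d)$, up to logarithms, gives convergence at the rate of linear regression, and $\kappa$ enters the width only through $\log^2(e\kappa)$; 2) if the width is below $L\min\{r,d\}$ by a polylogarithmic factor, and $\min\{r,d\}$ is at least polylogarithmic, then no fixed step size satisfying a standard sufficient decrease condition gives a running time polynomial in the network size and the logarithm of the inverse error. The threshold is set by the spacing of the Lyapunov exponents of the initial weights. As an application, we also reduce the width known to suffice for orthogonal initialization.

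## I. Introduction

Consider least-squares regression with $d$ outputs, on data whose covariance has rank $r$ and condition number $\kappa$. Gradient descent reaches error $\epsilon$ in $O(\kappa\log(1/\epsilon))$ iterations.

Now write the regression matrix as a product of $L$ factors of width $m$, draw the factors from the Xavier distribution [2], and run gradient descent on all of them. The problem is no longer convex, and the outcome depends on $m$. For $m=1$, Shamir [3] showed that exponentially many iterations in $L$ can be needed. Du and Hu [1] showed that the rate of linear regression is recovered when $m=\tilde\Omega(Lrd\kappa^3)$ and the target has bounded norm. After their Theorem 4.1, they leave open whether this dependence is tight for finding a global minimum in polynomial time.

The closest later work is that of Hu, Xiao and Pennington [4]. They proved that gradient descent stalls for $\exp(\Omega(L^\gamma))$ iterations when all layers have size $O(L^{1-\gamma})$. This nearly settles the dependence on $L$. Their argument shows that the whole product is exponentially small, so it does not apply when $m\ge L$, and it does not address $r$, $d$ or $\kappa$.

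Other guarantees change the model. Identity, balanced and residual initializations are treated in [5]–[8], and orthogonal initialization in [4]. The width conditions in [4] and [8] do not involve $L$, but they still involve a product of input and output dimensions and a power of $\kappa$. Recent results for two layers can be found in [9]. We know of no improvement on the bound of [1] at general depth, and of no lower bound of order larger than $L$.

Our lower bound rests on the Lyapunov exponents of Gaussian matrix products. These were computed by Newman [10], and non-asymptotic versions appear in [11]. The top exponent was used to design initializations in [12]. The gap between the first and the $q$th exponent is of order $q/m$, so $q$ directions can survive $L$ factors only if $m$ is of order $Lq$. This consequence was noted in [13] for the data streams of a relay network. Here the factors move during training, and the main task is to show that gradient descent cannot close the gap.

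The proofs also use several familiar devices: the induction scheme and block-splitting argument of [1], Gramians as Lyapunov functions for perturbed linear systems [14], the Łojasiewicz bound on the length of a descent path [15], and the logarithmic dependence of path length on $\kappa$ for quadratics [16].

### A. Notation and Definitions

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm of a matrix or of a tuple of matrices, and $\langle\cdot,\cdot\rangle$ for the trace inner product. Singular values $\sigma_i$ are in decreasing order, and $\preceq$ is the semidefinite order. Products are written $W_{b:a}=W_b\cdots W_a$, and an empty product is the identity. Logarithms are natural. The letters $C$ and $c$ denote positive absolute constants.

### B. Paper Layout

The model is given in Section II and the results are summarized in Section III. Section IV develops the estimates on random matrix products. Section V states and discusses the two main theorems, Section VI applies them, and Section VII concludes. The longer proofs are in the appendices.

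## II. System Model

We use the model of [1]. The data are $X\in\mathbb R^{d_{\rm in}\times n}$ and $Y\in\mathbb R^{d\times n}$, with $r=\operatorname{rank}X\ge1$ and $\kappa=\|X\|^2/\sigma_r(X)^2$. There are $L\ge2$ weight matrices: $\hat W_1$ is $m\times d_{\rm in}$, $\hat W_L$ is $d\times m$, and the others are $m\times m$. The loss is

$$\mathcal L=\tfrac12\big\|(m^{L-1}d)^{-1/2}\,\hat W_{L:1}X-Y\big\|_F^2 .\tag{1}$$

All initial weights are independent $\mathcal N(0,1)$ variables, and

$$\hat W_l(t+1)=\hat W_l(t)-\eta_t\nabla_{\hat W_l}\mathcal L(t).\tag{2}$$

Let $\Phi$ minimize $\frac12\|\Phi X-Y\|_F^2$, and let $\mathcal L^*$ be the minimum value. Throughout,

$$q=\min\{r,d\},\qquad \tau=Lq/m,\qquad N=\max\{L,m,r,d\}.$$

**Definition 1.** Step $t$ is *descending* if $\eta_t>0$ and

$$\mathcal L(t+1)\le \mathcal L(t)-\tfrac{\eta_t}{5}\|\nabla\mathcal L(t)\|_F^2 .\tag{3}$$

This is the Armijo condition. It holds whenever $1/\eta_t$ bounds the norm of the Hessian along the step.

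It is convenient to normalize. Let the columns of $O$ be an orthonormal basis of the range of $X$, and put

$$W_1=\frac{\hat W_1O}{\sqrt m},\quad W_l=\frac{\hat W_l}{\sqrt m}\ \ (l\ge2),\quad \Sigma=\frac{O^TXX^TO}{\|X\|^2},\quad \Psi=\sqrt{\frac dm}\,\Phi O .$$

The initial entries of the $W_l$ are independent $\mathcal N(0,1/m)$, and $\kappa^{-1}I\preceq\Sigma\preceq I$. Set $F=W_{L:1}$ and $E=F-\Psi$. By the normal equations,

$$\mathcal L-\mathcal L^*=\frac md\|X\|^2f,\qquad f:=\tfrac12\|E\Sigma^{1/2}\|_F^2 .\tag{4}$$

With $U_l=W_{l:1}$ and $V_l=W_{L:l+1}^T$, the iteration (2) becomes

$$W_l\leftarrow W_l-h_t\nabla_lf,\qquad \nabla_lf=V_l\,E\Sigma\,U_{l-1}^T,\qquad h_t=\eta_t\|X\|^2/d .\tag{5}$$

Condition (3) keeps its form, with $(f,h_t)$ in place of $(\mathcal L,\eta_t)$.

## III. Key Results

- Theorem 1 shows that a width of order $L(r+d)$, up to logarithms, gives error $\epsilon$ in $O(\kappa\log(1/\epsilon))$ descending steps for targets of bounded norm. Compared with [1], the product $rd$ becomes a sum and $\kappa^3$ becomes $\log^2(e\kappa)$.
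- Theorem 2 shows that, when $q$ and $\tau$ exceed $C\log^4N$, a perfectly conditioned target of norm $\varepsilon$ stays unfitted until the step sizes sum to $q^2/(m\varepsilon^2)$. This holds down to $\varepsilon=\exp(-c\tau/\log^3N)$.
- By Corollary 1, every fixed descending step size then needs $\exp(c\tau/\log^3N)$ iterations. Thus, for $r=d\ge C\log^4N$, the critical width is $Ld$ up to logarithmic factors. It was previously known only to lie between $L^{1-o(1)}$ and $\tilde O(Ld^2\kappa^3)$.

We also obtain the following.

- Corollary 2 shows that a width of order $(r+d)\log^2(e\kappa)$ suffices for orthogonal initialization, at any depth.
- Lemma 3 bounds the volume growth of every trajectory of a perturbed Gaussian product. The perturbation may depend on the product and is controlled only in Frobenius norm, so the lemma may be useful elsewhere.

## IV. Products of Gaussian Matrices

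### A. Preliminary Results

**Fact 1** ([17, Theorem II.13]). Let $G$ be an $a\times b$ matrix of independent $\mathcal N(0,1)$ entries, and let $u>0$. Then $\|G\|\le\sqrt a+\sqrt b+u$ with probability at least $1-e^{-u^2/2}$. If $a\ge b$, then $\sigma_b(G)\ge\sqrt a-\sqrt b-u$ with probability at least $1-e^{-u^2/2}$.

**Fact 2** ([18, Sections 4.2 and 4.4]). The unit sphere of $\mathbb R^p$ has a $\frac12$-net of size at most $5^p$, on which $\max\|Mx\|\ge\|M\|/2$ for every $M$. It has a $\frac14$-net of size at most $9^p$, on which $\max|x^TMx|\ge\|M\|/2$ for every symmetric $M$.

Let $\xi_k$ denote a variable distributed as $\chi^2_{m-k}/m$. For integers $p\ge1$, the product formulas for chi-squared moments give

$$\mathbb E\,\xi_k^{\,p}\le e^{p(p-k)/m},\qquad \mathbb E\,\xi_0^{-p}\le e^{4p^2/m}\quad(p\le m/4).\tag{6}$$

For products of $m\times m$ matrices with independent $\mathcal N(0,1/m)$ entries, the $(k+1)$th Lyapunov exponent is $\frac12\mathbb E\log\xi_k$ [10]. This is about $-(k+1)/2m$ when $k\ll m$. We need a uniform version over finitely many factors.

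**Lemma 1.** Let $M$ be a random linear map on an $s$-dimensional Euclidean space. Suppose that, for each unit vector $x$, $\|Mx\|^2$ is stochastically dominated by a product of $n$ independent copies of $\xi_k$. Then, for each integer $p\ge1$, with probability at least $1-\lceil s/p\rceil e^{-p}$,

$$\|M\|^2\le55\,\lceil s/p\rceil\, e^{n(p-k)/m}.$$

*Proof:* See Appendix A.

### B. On Perturbed Products

In this subsection, $N$ exceeds an absolute constant and $q\le m$. Fix an even integer $k_0$ such that

$$12\log N\le k_0\le q/4,\qquad \Lambda:=k_0L/m\ge\log N .\tag{7}$$

Let $J$ be the least integer with $2^Jk_0\ge m$. Put $k_j=2^jk_0$ for $j<J$, and $k_J=m$. Then $J+1\le2\log N$. Define

$$K=6600\log N,\qquad \varrho^2=\frac{q\Lambda^3}{KL^2},\qquad \mathcal B=\{W:\|W-W(0)\|_F\le\varrho\}.$$

Write $H_l=W_l(0)$ and $\Delta_l=W_l-H_l$. Note that $\varrho^2\le q\Lambda\le N^2$.

**Definition 2.** For $1\le l\le L-1$, let $\Pi_{j,l}$ be the orthogonal projector onto the image under $H_{l:2}$ of the first $k_j$ coordinate directions. Let $\Pi'_{j,l}$ be defined in the same way from $H_{L-1:l+1}^T$. Put $D_{j,l}=I-\Pi_{j,l}$ and $D'_{j,l}=I-\Pi'_{j,l}$.

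**Lemma 2.** There is an event $\mathcal G$ of probability at least $1-1/N$ on which the following hold. For $1\le l\le l+n\le L-1$, $0\le i\le J$ and $0\le j<J$,

$$\|H_{l+n:l+1}\Pi_{i,l}\|^2\le165\frac{k_i}{k_0}e^{k_0n/m},\qquad \|D_{j,l+n}H_{l+n:l+1}\Pi_{i,l}\|^2\le165\frac{k_i}{k_j}e^{-k_jn/2m}.\tag{8}$$

The same bounds hold for the transposed factors in reverse order, with $\Pi'$ and $D'$. For $2\le l\le L-1$ and $0\le j\le J$,

$$\|\Pi'_{j,l}H_l\Pi_{j,l-1}\|\le3\sqrt{k_j/m}.\tag{9}$$

Finally,

$$\|H_1\|,\|H_L\|\le N,\qquad N^{-3}e^{-4L/m}\le\|F(0)\|_F^2\le N^4 .\tag{10}$$

*Proof:* See Appendix A.

The next lemma says that a trajectory pays in volume for the time it spends outside the leading directions.

**Lemma 3.** Suppose that $\mathcal G$ occurs and $W\in\mathcal B$. Let $Z_1$ be an $m\times s$ matrix with $s\le q$ and $\|Z_1\|\le2N$. Put $Z_l=W_lZ_{l-1}$ for $2\le l\le L-1$, and $A_l=Z_l^TZ_l$. Then the following hold with an absolute constant $C_1$.

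*A.* $\log\det\big(I+\sum_{l=1}^{L-1}A_l\big)\le C_1q\Lambda$.

*B.* If $0\preceq R\preceq I$ and every $A_l+R$ is invertible, then for each $j<J$,

$$\frac{k_j}{m}\sum_{l=1}^{L-2}\big\|D_{j,l}Z_l(A_l+R)^{-1/2}\big\|_F^2\le4K\big[C_1q\Lambda-\log\det(A_{L-1}+R)\big].\tag{11}$$

Both statements also hold in reverse order, for trajectories $Z'_{l-1}=W_l^TZ'_l$ started at layer $L-1$, with $D'$ in place of $D$.

*Proof:* See Appendix B.

## V. Width Scaling

We begin with the sufficient condition.

**Theorem 1.** Let $\delta\in(0,1)$ and

$$m\ge CL\log^2(e\kappa)\,\big[r+d(1+\|\Phi\|^2)+\log(L/\delta)\big].\tag{12}$$

Use a fixed step size $0<\eta\le d/(L\|X\|^2)$. With probability at least $1-\delta$, every step is descending and, for all $t$,

$$\mathcal L(t)-\mathcal L^*\le\Big(1-\frac{\eta L\sigma_r(X)^2}{4d}\Big)^t\big(\mathcal L(0)-\mathcal L^*\big).\tag{13}$$

*Proof:* See Appendix C.

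The converse uses two properties that hold on the whole ball $\mathcal B$.

**Lemma 4.** There are absolute constants $c_1,C_2$ such that, on $\mathcal G$, every $W\in\mathcal B$ satisfies the following.

*A.* If $k_0\le c_1q/\log N$, then $\sigma_{\lceil q/2\rceil}(F)\le e^{-\Lambda}$.

*B.* For every $d\times r$ matrix $E$,

$$L^2\langle F,E\rangle^2\le C_2\,q\Lambda\log^3\!N\,\Big(\sum_{l=1}^L\|V_lEU_{l-1}^T\|_F^2+qLe^{-\Lambda}\|E\|_F^2\Big).\tag{14}$$

*Proof:* See Appendix D.

**Theorem 2.** There are absolute constants $C,c$ for which the following holds. Suppose that

$$C\log^4N\le q\le m,\qquad \tau\ge C\log^4N,\qquad e^{-c\tau/\log^3N}\le\varepsilon\le1 .\tag{15}$$

Let $X=I_r$, and let $Y=\Phi$ be any $d\times r$ matrix whose $q$ singular values all equal $\varepsilon$, so that $\mathcal L^*=0$. With probability at least $1-1/N$,

$$\mathcal L(T)\ge\|Y\|_F^2/16$$

for every $T$ and every choice of descending steps, adaptive or not, such that

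$$\sum_{t<T}\eta_t\le\frac{q^2}{m\varepsilon^2}.\tag{16}$$

*Proof:* See Appendix E.

### A. A Brief Discussion of Theorems 1 and 2

When $r=d$, both theorems are governed by $\tau$. If $\tau$ is small, the partial products $U_l$ and $V_l$ are nearly isometric throughout training. If $\tau$ is large, only about $m/L$ directions survive the product, up to logarithms.

When $m\ge L$, the surviving directions carry a substantial initial output, which gradient descent has to cancel. The weights therefore do move, and a vanishing-gradient argument is not available. The second statement of Lemma 4 shows that the cancellation uses only a short path. The first statement shows that no such path restores the lost directions.

Three limits of the results should be noted.

1. Theorem 2 concerns descending steps. It does not cover steps so large that (3) fails.
2. Its strongest instances have small targets. It rules out a running time polynomial in $\log(1/\epsilon)$, which is the type of guarantee proved in [1] and in Theorem 1. It does not show that a unit-norm target stays unfitted for superpolynomial time at exactly the Xavier scale.
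3. If $r$ and $d$ are of very different sizes, the theorems only place the critical width between $L\min\{r,d\}$ and $L\max\{r,d\}$, up to logarithms.

## VI. Applications of Theorems 1 and 2

### A. Iteration Counts for a Fixed Step Size

**Corollary 1.** In Theorem 2, take $\varepsilon=\exp(-c\tau/\log^3N)$, and let $C$ be large enough. With probability at least $1-1/N$, the following holds for every fixed step size. If $T\le1/\varepsilon$ and the first $T$ steps are descending, then $\mathcal L(T)\ge\|Y\|_F^2/16$.

*Proof:* The case $T=0$ is covered by Theorem 2, so let $T\ge1$. We work on the event $\mathcal G$ used in Appendix E. Since $L/m=\tau/q$, conditions (15) with $C$ large give

$$N^{C'}e^{4L/m}\le1/\varepsilon$$

for any prescribed absolute constant $C'$. By (10) and $\|\Psi\|_F\le\varepsilon\sqrt N$, we get $\|F(0)\|_F\ge3\|\Psi\|_F$. Hence $f(0)\ge\frac29\|F(0)\|_F^2\ge2\|\Psi\|_F^2$, and inequality (26) of Appendix E applies at time $0$.

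The first step is descending and $f(1)\ge0$, so

$$h\le\frac{5f(0)}{\|\nabla f(0)\|_F^2}\le\frac{5\Gamma^2}{f(0)} .$$

By (10), it follows that $\eta=hd\le N^{C''}e^{4L/m}$ for an absolute constant $C''$. Taking $C'=C''+1$ gives $T\eta\le1/(N\varepsilon^2)$, so (16) holds. ∎

In particular, if $m\le Lq/\log^5N$, more than $N^{c\log N}$ iterations are needed to reach an error $\epsilon$ with $\log(1/\epsilon)=O(L)$.

**Remark 1.** Multiplying all weights by $\varepsilon^{-1/L}$ and rescaling the step size turns a trajectory for $\Phi$ into a trajectory for $\Phi/\varepsilon$, and preserves (3). Corollary 1 therefore also holds for unit-norm targets if the initial standard deviation is multiplied by $\exp(cq/(m\log^3N))$.

### B. Orthogonal Initialization

In [4], the matrices $\hat W_l(0)/\sqrt m$ are independent and uniformly distributed among matrices with orthonormal rows or columns, and $m\ge\max\{d_{\rm in},d\}$. The width condition there is at least of order $r\kappa d$.

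**Corollary 2.** For this initialization, Theorem 1 holds with (12) replaced by

$$m\ge C\log^2(e\kappa)\,\big[r+d(1+\|\Phi\|^2)+\log(2/\delta)\big].$$

*Proof:* We apply Claim 3 of Appendix C with $\mu=1$. All $U_l(0)$ with $l<L$ and all $V_l(0)$ with $l\ge1$ are isometries. We may write $W_1(0)=G(G^TG)^{-1/2}$, where $G$ is an $m\times r$ Gaussian matrix independent of the other layers. By Fact 1, with probability at least $1-2e^{-u^2/2}$,

$$\|F(0)\|\le\frac{\sqrt d+\sqrt r+u}{\sqrt m-\sqrt r-u}.$$

Take $u^2=2\log(2/\delta)$. Since $\|\Psi\|\le\sqrt{d/m}\,\|\Phi\|$, the hypothesis of the claim follows. ∎

## VII. Conclusion

We have shown that the width $Lrd\kappa^3$ of Du and Hu can be reduced to $L(r+d)$, up to logarithms. We have also shown that descending gradient descent needs a width of order $L\min\{r,d\}$, up to logarithms, to converge in polynomial time. The two bounds agree when $r$ and $d$ are comparable, and the threshold is the width at which the leading Lyapunov exponents separate over $L$ layers. One question remains open: does a width of order $L\min\{r,d\}$ suffice when the two dimensions are far apart?

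## Appendix A: Proofs of Lemmas 1 and 2

### A. Lemma 1

By (6) and Markov's inequality, a fixed unit vector satisfies $\|Mx\|^2\le5e\cdot e^{n(p-k)/m}$ except with probability $(5e)^{-p}$. By Fact 2, the restriction of $M$ to a fixed subspace of dimension at most $p$ has squared norm at most $20e\cdot e^{n(p-k)/m}$, except with probability $e^{-p}$.

Split the domain into $\lceil s/p\rceil$ orthogonal subspaces of this kind. Then $\|M\|^2$ is at most the sum of the squared norms of the restrictions, and $20e<55$. ∎

### B. Lemma 2

Condition on the layers up to $l$, and fix a unit vector $x$. Then $\|H_{l+n:l+1}x\|^2$ is a product of $n$ independent copies of $\xi_0$. Lemma 1 with $p=k_0$ gives the first bound in (8).

For the second bound, we follow [10]. Put $z_b=D_{j,b}H_{b:l+1}x$. The range of $\Pi_{j,b-1}$ is mapped by $H_b$ onto the range of $\Pi_{j,b}$, so $z_b=D_{j,b}H_bz_{b-1}$.

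Given the earlier layers, $H_bz_{b-1}$ is an isotropic Gaussian vector. It is independent of $H_b\Pi_{j,b-1}$, because $\Pi_{j,b-1}z_{b-1}=0$. The latter matrix determines $D_{j,b}$, which has rank $m-k_j$. Hence $\|z_{l+n}\|^2$ is $\|z_l\|^2\le1$ times a product of $n$ independent copies of $\xi_{k_j}$.

Lemma 1 with $p=k_j/2$ gives the second bound for $i>j$. For $i\le j$, its left side is zero. The reversed bounds follow by symmetry.

The projectors in (9) are independent of $H_l$. The matrix there is thus a $k_j\times k_j$ Gaussian matrix in suitable bases, and Fact 1 applies with $u=\sqrt{k_j}$. By (7), the bounds considered so far fail with total probability $O(N^3\log^2N\,e^{-k_0/2})=o(1/N)$.

Fact 1 also gives the first part of (10). For the second part, $\mathbb E\|F(0)\|_F^2=rd/m\le N^2$, while for a fixed unit vector $x$,

$$\mathbb E\|F(0)x\|^{-2}=\Big(\frac m{m-2}\Big)^{L-1}\frac m{d-2}\le Ne^{4L/m}.$$

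By Markov's inequality, each of the two bounds on $F(0)$ fails with probability at most $N^{-2}$. ∎

## Appendix B: Proof of Lemma 3

We treat the forward direction; the reverse direction is symmetric. Fix $j<J$, and put $\omega=k_0^2/(mk_j)$ and $\rho=e^{-2k_0/m}$. Note that $N^{-2}\le\omega\le1$. Define

$$Q_l=\omega I+\sum_{b=j}^{J-1}\frac{k_b}{m}D_{b,l},\qquad P_l=\sum_{n=0}^{L-1-l}\rho^nH_{l+n:l+1}^TQ_{l+n}H_{l+n:l+1}.$$

Then $P_l\succeq Q_l\succeq\omega I$ and

$$P_{l-1}=Q_{l-1}+\rho H_l^TP_lH_l .\tag{17}$$

The proof rests on two claims.

**Claim 1.** We have $\|P_l\|\le Km/k_j$ and $P_l\preceq K\big(I+(m/k_j)Q_l\big)$.

*Proof of Claim 1:* Write $x=\sum_{i=j}^Jx_i$, where $x_j=\Pi_{j,l}x$ and $x_i=(\Pi_{i,l}-\Pi_{i-1,l})x$ for $i>j$. Put $w=\sum_i(k_i/k_j)\|x_i\|^2$.

We apply (8) to each $x_i$ and use the Cauchy–Schwarz inequality over $i$. Recall that $\sum_{n\ge0}e^{-ny}\le2/y$ for $0<y\le1$. The term $\omega I$ contributes at most

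$$165(J+1)\,\omega\,\frac{2m}{k_0}\,\frac{k_j}{k_0}\,w=330(J+1)w$$

to $x^TP_lx$. The term with index $b$ contributes at most

$$165(J+1)\,\frac{k_b}m\,\frac{4m}{k_b}\,\frac{k_j}{k_b}\,w .$$

Since $\sum_{b\ge j}k_j/k_b\le2$, we obtain $x^TP_lx\le1650(J+1)w\le Kw/2$.

Now $w\le(m/k_j)\|x\|^2$, which gives the first bound. Also,

$$x^TQ_lx\ge\sum_{i>j}\frac{k_{i-1}}m\|x_i\|^2\ge\sum_{i>j}\frac{k_i}{2m}\|x_i\|^2 .$$

Thus $w\le\|x\|^2+2(m/k_j)x^TQ_lx$, which gives the second. ∎

Let $R_l\succeq0$ be $s\times s$ matrices such that every $S_l=Z_l^TP_lZ_l+R_l$ is invertible. Put $T_l=Z_lS_l^{-1/2}$ and $y_l=\operatorname{tr}(T_l^TQ_lT_l)$.

**Claim 2.** We have

$$\log\frac{\det S_{L-1}}{\det S_1}\le5q\Lambda+\sum_{l=1}^{L-2}\Big[\operatorname{tr}\big(S_l^{-1}(R_{l+1}-R_l)\big)-\frac{y_l}2\Big].\tag{18}$$

*Proof of Claim 2:* Fix $2\le l\le L-1$, and abbreviate $T=T_{l-1}$ and $y=y_{l-1}$. Since $T^TP_{l-1}T\preceq I$, equation (17) gives

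$$\|\sqrt\rho\,P_l^{1/2}H_lT\|\le1,\qquad \omega\|T\|^2\le1 .$$

We also have $\omega\|T\|_F^2\le y$.

Use $\rho S_l\preceq\rho Z_l^TP_lZ_l+R_l$, the inequality $\log\det M\le\operatorname{tr}M-s$, and (17). This gives

$$\begin{aligned}\log\frac{\det(\rho S_l)}{\det S_{l-1}}\le{}&-y+\operatorname{tr}\big(S_{l-1}^{-1}(R_l-R_{l-1})\big)\\&+2\rho\big\langle P_l^{1/2}H_lT,\,P_l^{1/2}\Delta_lT\big\rangle+\rho\|P_l^{1/2}\Delta_lT\|_F^2 .\end{aligned}$$

Put $e_l=\|P_l\|\,\|\Delta_l\|_F^2/\omega$. The last term is at most $e_l$. By the duality of the spectral and nuclear norms, the cross term is at most

$$2\|P_l\|^{1/2}\|\Delta_l\|_F\|T\|_F\le2\sqrt{e_ly}\le y/2+2e_l .$$

By Claim 1, $\sum_le_l\le K(m/k_0)^2\varrho^2=q\Lambda$. Moreover, $-sL\log\rho\le2q\Lambda$. Summing over $l$ proves (18). ∎

In both applications below, $R_1\preceq I$. Claim 1 and $\Lambda\ge\log N$ then give

$$\log\det S_1\le q\log(4KN^3+1)\le Cq\Lambda .\tag{19}$$

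### A. First Statement

Take $j=0$, $R_1=I$ and $R_{l+1}=R_l+(\omega/2)A_l$. Then

$$\operatorname{tr}\big(S_l^{-1}(R_{l+1}-R_l)\big)=\frac\omega2\|T_l\|_F^2\le\frac{y_l}2 ,$$

so the sum in (18) is not positive. Also, $S_{L-1}\succeq\frac\omega2\big(I+\sum_{l=1}^{L-1}A_l\big)$. The statement follows from (18), (19) and $\omega\ge N^{-2}$.

### B. Second Statement

Take $R_l=R$. Since $S_{L-1}\succeq\omega(A_{L-1}+R)$, (18) and (19) give

$$\frac12\sum_{l=1}^{L-2}y_l\le C_1q\Lambda-\log\det(A_{L-1}+R).\tag{20}$$

Put $\tilde Z_l=Z_l(A_l+R)^{-1/2}$, which has norm at most one, and $M=(m/k_j)\tilde Z_l^TQ_l\tilde Z_l$. By Claim 1,

$$(A_l+R)^{-1/2}S_l(A_l+R)^{-1/2}\preceq K(I+M).$$

Therefore $y_l\ge\frac{k_j}{Km}\operatorname{tr}\big(M(I+M)^{-1}\big)$.

Now $M\succeq\tilde Z_l^TD_{j,l}\tilde Z_l$, and the eigenvalues of the latter matrix lie in $[0,1]$. The function $x/(1+x)$ is increasing, and it is at least $x/2$ on $[0,1]$. Hence

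$$y_l\ge\frac{k_j}{2Km}\|D_{j,l}\tilde Z_l\|_F^2 .$$

Together with (20), this proves (11). ∎

## Appendix C: Proof of Theorem 1

Put $\lambda=\log(e\kappa)$, $\gamma=1/(72\lambda)$ and $a=hL\le1$. The first subsection is deterministic, and the second verifies its hypotheses.

### A. The Trajectory

**Claim 3.** Let $\mu\ge1$. Suppose that, at time $0$,

1. $\|U_{l-1}^TU_{l-1}-I\|\le\gamma$ and $\|V_l^TV_l-I\|\le\gamma$ for $1\le l\le L$;
2. $\|W_{l':l}\|\le\mu$ for $2\le l\le l'\le L-1$;
3. $6\mu\|E(0)\|\le\gamma$.

Then every step is descending and (13) holds.

*Proof of Claim 3:* We show by induction on $t$ that

$$\|U_{l-1}(t)-U_{l-1}(0)\|\le\gamma,\qquad\|V_l(t)-V_l(0)\|\le\gamma\qquad(1\le l\le L).\tag{21}$$

Assume (21) up to time $t$. For $s<t$, telescoping the product gives

$$F(s+1)-F(s)=-h\sum_lV_l(s+1)^TV_l(s)\,E(s)\Sigma\,U_{l-1}(s)^TU_{l-1}(s).$$

The matrices on either side of $E(s)\Sigma$ are within $4\gamma$ of the identity, and $(1+4\gamma)^2-1\le9\gamma$. Thus

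$$E(s+1)=E(s)(I-a\Sigma)+a\,\Xi(s),\qquad\|\Xi(s)\|\le\frac{\|E(s)\Sigma\|}{8\lambda}.\tag{22}$$

The bound on $\Xi(s)$ also holds in the Frobenius norm.

Every eigenvalue $x$ of $a\Sigma$ lies in $[x_0,a]$, where $x_0=a/\kappa$. It satisfies

$$x(1-x)^n\le x_0(1-x_0)^n+\int_{x_0}^a(1-z)^n\,dz .$$

Summing over $n$ gives $\sum_{n\ge0}\|a\Sigma(I-a\Sigma)^n\|\le1+\log\kappa=\lambda$.

Put $\Theta=a\sum_{s\le t}\|E(s)\Sigma\|$. Unrolling (22), we find

$$\Theta\le\lambda\Big(\|E(0)\|+a\sum_{s<t}\|\Xi(s)\|\Big)\le\lambda\|E(0)\|+\Theta/8 .$$

Consequently,

$$\Theta\le\tfrac87\lambda\|E(0)\|,\qquad a\sum_{s<t}\|\Xi(s)\|\le\tfrac17\|E(0)\|,\qquad\|E(t)\|\le\tfrac87\|E(0)\| .$$

By (22) again,

$$a\sum_{s\le t}E(s)\Sigma=E(0)-E(t)(I-a\Sigma)+a\sum_{s<t}\Xi(s),$$

and this matrix has norm at most $\frac{16}7\|E(0)\|$.

Let $\Delta_l=W_l(t+1)-W_l(0)$, which is a sum of the updates (5). Replacing $V_l(s)$ and $U_{l-1}(s)$ by their initial values changes this sum by at most $3\gamma\Theta/L$. Hence

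$$\|\Delta_l\|\le\frac1L\Big[(1+\gamma)\tfrac{16}7\|E(0)\|+3\gamma\Theta\Big]\le\frac{3\|E(0)\|}L .$$

Finally, for $l\le L-1$,

$$U_l(t+1)-U_l(0)=\sum_{i\le l}W_{l:i+1}(0)\,\Delta_i\,U_{i-1}(t+1).$$

Inducting on $l$, we have $\|U_{i-1}(t+1)\|\le2$ in this sum. Its norm is therefore at most $6\mu\|E(0)\|\le\gamma$. The argument for $V_l$ is symmetric, so (21) holds for all $t$.

It follows that (22) holds for all $s$. Since $\|\Xi\|_F\le\|E\Sigma\|_F/8$ and $\Sigma\preceq I$,

$$2f(s+1)\le2f(s)-\Big(\tfrac74a-\tfrac{81}{64}a^2\Big)\|E(s)\Sigma\|_F^2\le2f(s)-\tfrac{31}{64}a\|E(s)\Sigma\|_F^2 .$$

The inequality $\|E\Sigma\|_F^2\ge2f/\kappa$ now gives (13). By (21), $h\|\nabla f\|_F^2\le1.1\,a\|E\Sigma\|_F^2$, which gives (3). ∎

### B. The Initialization

For a fixed unit vector $x$, the variable $\zeta=\|U_l(0)x\|^2$ with $l<L$ is a product of at most $L$ independent copies of $\xi_0$. Apply (6) and Markov's inequality with $p=\lfloor\gamma m/(32L)\rfloor\ge1$. This gives

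$$\mathbb P(|\log\zeta|>\gamma/4)\le2e^{4Lp^2/m-p\gamma/4}\le2e^{-\gamma^2m/(512L)} .$$

The same holds for $V_l(0)$. By Fact 2, hypothesis 1 fails with probability at most $4L\,9^{r+d}e^{-\gamma^2m/(512L)}$.

Lemma 1, with $k=0$ and $p=\lfloor m/L\rfloor$, gives hypothesis 2 with $\mu^2=450L$, except with probability $3L^3e^{-\lfloor m/L\rfloor}$. Under (12), each of these two probabilities is at most $\delta/4$.

Condition on $U_{L-1}(0)$, which has rank at most $r$, and norm at most $2$ under hypothesis 1. By Fact 1, except with probability $\delta/4$,

$$\|E(0)\|\le\frac{2\big(\sqrt d+\sqrt r+\sqrt{2\log(4/\delta)}\big)+\sqrt d\,\|\Phi\|}{\sqrt m}.$$

Hypothesis 3 now follows from (12). ∎

## Appendix D: Proof of Lemma 4

On $\mathcal G$, every $W\in\mathcal B$ satisfies $\|W_1\|,\|W_L\|\le2N$.

### A. First Statement

Put $s=\lceil q/2\rceil$, and suppose that $\sigma_s(F)>e^{-\Lambda}$. Let $Z_1$ be $W_1$ times the matrix of the top $s$ right singular vectors of $F$. Then $\sigma_s(Z_{L-1})\ge e^{-\Lambda}/(2N)$. Every $A_l$ is therefore invertible, and $-\log\det A_{L-1}\le6q\Lambda$.

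Apply (11) with $R=0$ and with the index $j$ for which $q/8<k_j\le q/4$. The matrix $Z_lA_l^{-1/2}$ has orthonormal columns, so each summand is at least $s-k_j\ge q/4$. Since $L-2\ge L/2$, we obtain

$$\frac{q^2L}{64m}\le4K(C_1+6)\frac{qk_0L}m .$$

This is false when $k_0\le c_1q/\log N$ and $c_1$ is small enough.

### B. Second Statement

We may assume that $\|E\|_F=1$. Write $E=E_1E_2^T$, where $E_1$ and $E_2$ have $q$ columns and norm at most one. Put

$$Z_l=U_lE_2,\qquad Z'_l=V_lE_1,\qquad A_l=Z_l^TZ_l,\qquad B_l=Z_l'^TZ'_l .$$

For $2\le l\le L-1$,

$$\langle F,E\rangle=\operatorname{tr}(Z_l'^TW_lZ_{l-1}),\qquad\|V_lEU_{l-1}^T\|_F^2=\operatorname{tr}(A_{l-1}B_l).$$

We regularize each trajectory using the other. Let

$$\bar A=I+\sum_{l=1}^{L-1}A_l,\qquad\bar B=I+\sum_{l=1}^{L-1}B_l,\qquad R=e^{-\Lambda}\bar B^{-1},\qquad R'=e^{-\Lambda}\bar A^{-1}.$$

Since $A_{l-1}\preceq\bar A$ and $B_l\preceq\bar B$,

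$$\operatorname{tr}\big((A_{l-1}+R)(B_l+R')\big)\le\|V_lEU_{l-1}^T\|_F^2+3qe^{-\Lambda}.\tag{23}$$

By the first statement of Lemma 3, $-\log\det R$ and $-\log\det R'$ are at most $(C_1+1)q\Lambda$.

Put $\tilde Z_l=Z_l(A_l+R)^{-1/2}$ and $\tilde Z'_l=Z'_l(B_l+R')^{-1/2}$. The second statement of Lemma 3 gives, for each $j<J$,

$$\frac{k_j}m\sum_{l=2}^{L-1}\Big(\|D_{j,l-1}\tilde Z_{l-1}\|_F^2+\|D'_{j,l}\tilde Z'_l\|_F^2\Big)\le CKq\Lambda .\tag{24}$$

We next bound $M_l=\tilde Z_l'^TW_l\tilde Z_{l-1}$. Dropping the layer indices of the projectors, we have the telescoping identity

$$H_l=\Pi'_0H_l\Pi_0+\sum_{j=1}^J\Big[\Pi'_jH_l\Pi_jD_{j-1}+D'_{j-1}\Pi'_jH_l\Pi_j\Pi_{j-1}\Big].$$

Both $\tilde Z_{l-1}$ and $\tilde Z'_l$ have norm at most one. By (9),

$$\|M_l\|_F\le\|\Delta_l\|_F+3\sqrt{\frac{k_0q}m}+3\sum_{j=1}^J\sqrt{\frac{k_j}m}\Big(\|D_{j-1}\tilde Z_{l-1}\|_F+\|D'_{j-1}\tilde Z'_l\|_F\Big).$$

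Square this bound and sum over $l$. Using the Cauchy–Schwarz inequality, $k_j\le2k_{j-1}$, (24) and $\varrho^2\le q\Lambda$, we get

$$\sum_{l=2}^{L-1}\|M_l\|_F^2\le C(J+1)^2Kq\Lambda\le Cq\Lambda\log^3N .\tag{25}$$

Finally, $\langle F,E\rangle=\operatorname{tr}\big((B_l+R')^{1/2}M_l(A_{l-1}+R)^{1/2}\big)$. Hence $|\langle F,E\rangle|$ is at most $\|M_l\|_F$ times the square root of the left side of (23). Sum over $2\le l\le L-1$ and apply the Cauchy–Schwarz inequality. Then (23) and (25) give (14). ∎

## Appendix E: Proof of Theorem 2

Take $k_0=2\lfloor c_1q/(2\log N)\rfloor$. For $C$ large, (15) implies that $N$ is large, that (7) holds, and that $\Lambda\ge c_1\tau/(2\log N)$. Moreover,

$$\log N+\log(1/\varepsilon)\le\beta\Lambda/\log^2N,$$

where the absolute constant $\beta$ can be made as small as we like by taking $c$ small and $C$ large.

We work on $\mathcal G$. Here $\Sigma=I$ and $h_t=\eta_t/d$. Put $\psi^2=\|\Psi\|_F^2=\varepsilon^2qd/m$, which lies in $[\varepsilon^2/N,N]$.

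### A. A Gradient Inequality

Suppose that $W\in\mathcal B$ and $f\ge2\psi^2$. Then $\|E\|_F\ge2\|\Psi\|_F$, so

$$\langle F,E\rangle=\|E\|_F^2+\langle\Psi,E\rangle\ge\tfrac12\|E\|_F^2=f .$$

Apply (14). Since $f\ge2\varepsilon^2/N$ and $\beta$ is small, the term containing $e^{-\Lambda}$ contributes at most $L^2f^2/2$. Therefore

$$f\le\Gamma\|\nabla f\|_F,\qquad\Gamma^2:=\frac{2C_2q\Lambda\log^3N}{L^2}.\tag{26}$$

Note that $\Gamma/\varrho\le C'\log^2N/\Lambda$ for an absolute constant $C'$.

### B. The Length of the Path

We show by induction that $W(t)\in\mathcal B$ for all $t\le T$. Assume this for all $s<t$. It suffices to bound $\sum_{s<t}h_s\|\nabla f(s)\|_F$ by $\varrho$. Since $f$ does not increase, the times $s<t$ split into an initial segment on which $f(s)\ge2\psi^2$ and a final segment on which $f(s)<2\psi^2$.

On the initial segment, (3) and (26) give

$$h_s\|\nabla f(s)\|_F\le\frac{5\big(f(s)-f(s+1)\big)}{\|\nabla f(s)\|_F}\le5\Gamma\Big(1-\frac{f(s+1)}{f(s)}\Big).$$

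The right side is at most $5\Gamma$ for the last step of the segment, and at most $5\Gamma\log(f(s)/f(s+1))$ for the others. By (10), $f(0)/(2\psi^2)\le N^5/\varepsilon^2$. The initial segment therefore has length at most

$$5\Gamma\big(1+5\log N+2\log(1/\varepsilon)\big)\le\varrho/2 ,$$

provided that $\beta$ is small.

On the final segment, (3) gives $\sum h_s\|\nabla f(s)\|_F^2\le10\psi^2$. By the Cauchy–Schwarz inequality and (16), the square of its length is at most

$$10\psi^2\cdot\frac{q^2}{md\varepsilon^2}=\frac{10q\tau^2}{L^2}.$$

On the other hand,

$$\varrho^2\ge\frac{c_1^3\,q\tau^3}{52800\,L^2\log^4N}.$$

Since $\tau\ge C\log^4N$, this segment also has length at most $\varrho/2$. The induction is complete.

### C. The Final Loss

Since $W(T)\in\mathcal B$, the first statement of Lemma 4 applies. For $\lceil q/2\rceil\le i\le q$, it gives

$$\sigma_i\big(\sqrt{m/d}\,F(T)\big)\le\sqrt Ne^{-\Lambda}\le\varepsilon/2 .$$

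There are at least $q/2$ such indices. Mirsky's inequality states that $\|A-B\|_F^2\ge\sum_i(\sigma_i(A)-\sigma_i(B))^2$. Hence

$$\mathcal L(T)=\tfrac12\big\|\sqrt{m/d}\,F(T)-\Phi\big\|_F^2\ge\frac12\cdot\frac q2\cdot\frac{\varepsilon^2}4=\frac{\|Y\|_F^2}{16}.\qquad∎$$
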